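# WHICH DIVISORS ARE DIVISORS OF JUMPING RATIONAL CURVES?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The divisors of jumping rational curves of a bundle on $\mathbb P^n$ factorize: a reducible curve jumps exactly when one of its components does, and the multiplicities add. We prove the converse. Every system of effective divisors on the spaces of rational curves which factorizes in this way is uniquely a sum of prime systems. The primes correspond bijectively to the irreducible subvarieties of codimension 2, together with the stable, generically balanced, reflexive sheaves of simple Lie algebras. Both the bundle and its structure group are reconstructed from the divisor. In particular we characterize Barth's divisors of jumping lines, and we show that the jumping divisor of a bundle with stable adjoint bundle is reduced and irreducible in large degree.

## INTRODUCTION

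Consider a reflexive sheaf $E$ on complex projective space $\mathbb P^n$, $n\ge2$, whose pullback to a general rational curve of degree $d$ is balanced, i.e. a twist of the trivial bundle. The curves on which this fails form the *jumping divisor* of $E$. Barth [B1], [B2] studied it for lines and rank 2, and Ran [R] computed its degree, under suitable hypotheses, for curves of any degree.

The inverse question is which divisors arise in this way. They are very special. On $\mathbb P^2$, Barth's curves of degree $c\ge4$ form a family of dimension only $4c-3$ [LT], and for $c=4$ they are the Lüroth quartics. Chow forms have an intrinsic characterization, going back to Cayley (see [GM]). We know of no earlier one for jumping divisors.

Here we answer the question by considering all degrees together. Call a sequence of effective divisors $D_d$ on the spaces of rational curves *factorizable* if the restriction of $D_{d+e}$ to the curves $C\cup C'$ is the sum of the pullbacks of $D_d$ and $D_e$. Jumping divisors have this property, and so do the divisors of curves meeting a fixed cycle of codimension 2.

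Our main result (Theorem 4.1) says that there is nothing else. Factorizable divisors form a free commutative monoid. It has one generator for each irreducible subvariety of codimension 2, and one for each stable reflexive sheaf of simple Lie algebras which is trivial on the general curve. Thus a condition on divisors which mentions neither bundles nor groups singles out the principal bundles with simple structure group, the exceptional groups included.

The Lie algebra comes from the first derivative of the equation of $D$ in the direction that smooths a node. This derivative is a symmetric pairing between pointed curves, and the Lie algebra is a space of linear combinations of pointed curves modulo its radical. The main difficulty is to prove that this space has finite dimension. The poles of the pairing along $D$ produce extremal elements, which lets us apply a theorem of Cohen, Steinbach, Ushirobira and Wales [CSUW], based on work of Zelmanov and Kostrikin [ZK].

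The closest earlier result we know is that of Kapranov and Vasserot [KV], who identify the factorizing functions on a formal loop space with closed 2-forms. That is a local and abelian counterpart of our theorem. Obtaining connections by trivializing along curves is Ward's idea [W]. Looking for a Lie algebra in the first order term of a sewing expansion is standard in conformal field theory, and the algebroid we find is modelled on the weight one part of a sheaf of vertex algebras (cf. [Br]). No result from these theories is used.

Sect. 1 decomposes factorizable divisors into primes. Sect. 2 attaches to a factorizable divisor a bundle of Lie algebras, possibly of infinite rank. Sect. 3 shows that the rank is finite. The classification and its consequences are in Sect. 4.

## 1. FACTORIZABLE DIVISORS

Fix $m\ge1$. The letters $d,e$ will denote positive multiples of $m$. Let $M_d$ be the open substack of $\overline M_{0,0}(\mathbb P^n,d)$ on which every component has degree divisible by $m$. For $m=1$ it is the whole stack. It is smooth and irreducible, with normal crossing boundary [FP]. Let $M_{d,1}$ be its universal curve. On $\Gamma=M_{d,1}\times_{\mathbb P^n}M_{e,1}$ we have the projections $p_1,p_2$ to $M_d,M_e$ and the gluing map $\gamma:\Gamma\to M_{d+e}$.

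A *factorizable divisor* is a sequence $D=(D_d)$ of effective divisors on the $M_d$, without boundary components, such that for all $d,e$
$$\gamma^*D_{d+e}=p_1^*D_d+p_2^*D_e.\tag{1.1}$$
It is *prime* if $D_d$ is nonzero, reduced and irreducible for all large $d$.

**Example 1.1.** Let $Y\subset\mathbb P^n$ be an irreducible subvariety of codimension 2. The curves meeting $Y$ form a prime factorizable divisor $\mathrm{Ch}(Y)$. It is the determinant divisor [KM] of the cohomology of the derived pullback of $\mathcal O_Y$, and this is additive under gluing.

**Example 1.2.** Let $\mathcal K$ be a reflexive sheaf which is trivial on a general rational curve of degree $m$. Its singular locus has codimension at least 3, so the curves meeting it have codimension at least 2 in $M_d$ and in $\Gamma$, and may be ignored. Let $J(\mathcal K)_d$ be the determinant divisor of $R\Gamma(C,f^*\mathcal K(-p))$, where $p$ is a smooth point of $C$. For $p\in C$ and $C\cap C'=\{o\}$, the sequence
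$$0\to\mathcal K_{C'}(-o)\to\mathcal K_{C\cup C'}(-p)\to\mathcal K_C(-p)\to0$$
shows that the determinant does not vanish on any boundary divisor. It follows that $J(\mathcal K)$ is independent of $p$ and is factorizable.

Fix a linear space $\Lambda$ of codimension 2 and put $H=\mathrm{Ch}(\Lambda)$. Parametrized maps of degree $d$ form an open subset of a projective space, with complement of codimension $n$. There $H_d$ is defined by a resultant $\mathrm{Res}$ of degree $2d$. Any effective divisor $Z\subset M_d$ without boundary components is likewise defined by an $SL_2$-invariant form $F_Z$. Set
$$c(Z)=\deg F_Z/2d,\qquad u_Z=\log F_Z-c(Z)\log \mathrm{Res}.$$
Then $du_Z$ is a rational 1-form on $M_d$.

**Lemma 1.3.** *Let $D$ be factorizable and let $Z$ be an effective divisor supported on $D_{d+e}$. Then $\gamma^*Z=p_1^*Z'+p_2^*Z''$ for unique effective $Z',Z''$. Moreover $c(Z)=c(Z')=c(Z'')$, the form $du_Z$ has no pole along $\gamma(\Gamma)$, and $\gamma^*du_Z=du_{Z'}+du_{Z''}$.*

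*Proof.* The $p_i$ are flat, with smooth irreducible fibres over irreducible curves. So they pull the components of $D_d,D_e$ back to prime divisors. The curves of a divisor cover $\mathbb P^n$, since lying in a fixed hypersurface imposes at least two conditions. Hence no such prime divisor comes from both factors. This gives the first assertion.

Let $\Gamma^0\subset\Gamma$ be the locus where both curves are irreducible. Consider the vector space of pairs of $(n+1)$-tuples of binary forms, of degrees $d$ and $e$, with $f_1(0)=f_2(0)$. Then $\Gamma^0$ is the quotient by $\mathbb G_m\times\mathrm{Aff}\times\mathrm{Aff}$ of an open subset whose complement has codimension at least 2. Thus $\Gamma^0$ has only constant units, and its Picard group has a basis $h,\psi_1,\psi_2$, with $\psi_i$ the cotangent lines at the node.

The degree and weight of the resultant give
$$H_1=2dh+d^2\psi_1,\qquad H_2=2eh+e^2\psi_2 .$$
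So $H_1,H_2,\psi_1+\psi_2$ are linearly independent. The normal bundle of the boundary is $-\psi_1-\psi_2$. If $b$ is the residue of $du_Z$ along it, we get
$$c(Z')H_1+c(Z'')H_2=c(Z)(H_1+H_2)+b(\psi_1+\psi_2).$$
Hence $b=0$ and the three numbers $c$ agree. The difference of the two sides of the last formula of the lemma is a multiple of $d\log$ of a unit, so it vanishes. ∎

**Proposition 1.4.** *Every factorizable divisor is uniquely a sum of primes.*

*Proof.* Write $r_eZ=Z'$ in Lemma 1.3. Restriction to chains of three curves shows that $r_er_{e'}=r_{e+e'}$. If $Z\ne0$ then $r_mZ\ne0$, because $c(Z)>0$. Therefore the number of components of $D_d$, counted with multiplicity, is nonincreasing in $d$.

Once this number is constant, $r_m$ maps the components of $D_{d+m}$ onto those of $D_d$. The number of distinct components is then nondecreasing and bounded. So $r_m$ is eventually a bijection preserving multiplicities. Each compatible sequence of components extends to low degrees by $r_m$, and it is factorizable since $r_e=r_m^{e/m}$.

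Two primes which agree in one degree agree in all lower degrees. So distinct primes differ in all large degrees, which gives uniqueness. ∎

## 2. GLUING RATIONAL CURVES

Fix a factorizable divisor $D$ and write $u=u_{D_d}$. Call a curve *good* if it lies on neither $D$ nor $H$. Unstable maps are understood to be stabilized. By Lemma 1.3, $du$ is regular on good curves and is *additive*: along a family with a persistent node, it is the sum of the forms of the two halves. A constant half contributes 0.

The good curves cover an open set $X\subset\mathbb P^n-\Lambda$. Its complement has codimension at least 2, since it misses a complete curve. In particular $X$ is simply connected.

A *chart* is the complement $\mathbb A^n$ of a hyperplane through $\Lambda$. Any two points of $X$ lie in a common chart. In a chart we identify tangent vectors with translation vector fields on $\mathbb P^n$.

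A *pointed curve* at $x$ is a triple $s=(C,f,t)$. Here $f:C\to\mathbb P^n$ is a nodal genus 0 map whose components have degree divisible by $m$, the map $t:C\to\mathbb P^1$ has degree 1, and $t^{-1}(0)$ is a single smooth point $p$ with $f(p)=x$. Its *velocity* is $v(s)=(df/dt)(p)$. When $C$ is irreducible we write $f=x+g(t)$ in a chart, with $g(0)=0$.

Given $s,s'$ at $x$, map the curve $\{tt'=q\}\subset C\times C'$ to $\mathbb P^n$ by $f+f'-x$. For $q$ near 0 this is a morphism, because the two summands have no common pole. At $q=0$ it is $C\cup C'$. Define
$$B(s,s')=\partial_q\,u\big(x+g(t)+g'(q/t)\big)\big|_{q=0},\tag{2.1}$$
using the family just described if the curves are reducible. This is symmetric, and regular in families of good curves. Formulas with several summands are interpreted in the same way, and derivatives in gluing parameters are always taken at 0.

Translations preserve the ideal of $\Lambda$. Hence the pullback of $H$ to such a family does not depend on the gluing parameters, and $B$ has poles only along $D$.

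We shall also use the smooth stack $G$ of stable maps to $\mathbb P^n\times\mathbb P^1$ having degree 1 on the second factor. Consider a point consisting of $f:\mathbb P^1\to\mathbb P^n$ and a tail $s$ attached at $t=z$. The tangent space there is spanned by the tangent space to the boundary and the gluing vector $\partial_q$. Restricting a deformation to $\mathbb P^1-z$ gives a linear map
$$\rho:TG\to H^0(f^*T_{\mathbb P^n}(z)),\qquad \rho(\partial_q)=v(s)/(t-z).\tag{2.2}$$
On vectors tangent to the boundary, $\rho$ is the differential of the map forgetting the tail.

**Chains.** Let $T\to X$ be a morphism from a variety. A *chain* over $T$ is, locally on $T$, a finite sum $\sum\alpha_i\,\partial^{I_i}s_i$. The $\alpha_i$ are regular functions. Each $s_i$ is a family of good pointed curves over a neighbourhood of $T\times0$ in $T\times\mathbb A^k$, with base point given by $T\to X$. The symbol $\partial^{I_i}$ is a partial derivative at $0\in\mathbb A^k$, possibly of order zero. Any function of pointed curves which is regular in families, such as $v$ or $B$, extends to chains.

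A chain $a$ is *closed* if $v(a)=0$. A function of several pointed curves is *negligible* if it is a sum of terms, each of which depends on one of its arguments only linearly through $v$. Such a function vanishes on closed chains.

Suppose a function, regular in families, vanishes on closed linear combinations of irreducible curves. Then it vanishes on all closed chains. Indeed, choose irreducible $e_1,\dots,e_n$ whose velocities form a basis, and apply the function to $s-\sum v^j(s)e_j$. The result is zero for irreducible $s$, hence for all $s$ by density, and we may differentiate. We can therefore check identities on irreducible curves.

Let $\mathfrak a_x$ be the space of chains at $x$, modulo the closed chains that are $B$-orthogonal to all closed chains. We obtain an exact sequence
$$0\to\mathfrak g_x\to\mathfrak a_x\xrightarrow{\,v\,}T_xX\to0,\tag{2.3}$$
and $B$ induces a nondegenerate symmetric form $(\ ,\ )$ on $\mathfrak g_x$.

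Let $V_d$ be the affine space of expressions
$$g=\frac{v t+v_2t^2+\dots+v_dt^d}{1+r_1t+\dots+r_dt^d}.$$
Outside codimension $n$, it parametrizes the irreducible pointed curves $x+g$ of degree $d$. All its coordinates have positive weight under scaling of $t$.

**Lemma 2.1.** *(i) The sequence (2.3) and the form do not depend on the chart.*

*(ii) The class of $s$ in $\mathfrak a_x$ depends only on the component through $p$ and on the vector $\partial_t\in T_pC$, and it is linear in that vector.*

*(iii) The chains of bounded degree span a finite dimensional subspace of $\mathfrak a_x$, which is spanned by irreducible curves. A chain over $T\to\{x\}$ is a morphism from $T$ to such a subspace.*

*Proof.* (i) The gluing vectors for two charts induce the same smoothing of the node, so their difference is tangent to the boundary. By (2.2), its restriction to $C$ is linear in $v(s')$, and symmetrically for $C'$. By additivity, $B$ changes by a negligible term.

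(ii) A tree attached to $C$ at $t=t_0$ is translated by $g'(q/t_0)$ in the gluing, so it contributes a term linear in $v(s')$. Replacing $t$ by $t/\lambda$ multiplies $B$ by $\lambda$. Replacing $1/t$ by $1/t+k$ gives the curve $t(t'-kq)=q$. This is the original gluing, preceded by a reparametrization of $s'$ and a translation of $s$ by $g'(kq)$. The change is again linear in $v(s')$.

(iii) For any good $s'$, the function $F_{D_d}\cdot B(\,\cdot\,,s')$ is regular in codimension 1 on $V_d$, so it is a polynomial. Its weight is one more than that of $F_{D_d}$. It therefore lies in a finite dimensional space independent of $s'$. So the functions $B(s,\cdot)$, for good $s\in V_d$, span a finite dimensional space. This space also contains their limits and derivatives. On a finite dimensional subspace of $\mathfrak a_x$, the velocity and finitely many pairings give linear coordinates, which proves the last assertion. ∎

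A *section* over $T\to X$ will mean a map with values in the spaces $\mathfrak g_x$ which is locally given by a closed chain. The pairing of two sections is a regular function.

**Proposition 2.2.** *The $\mathfrak g_x$ are the fibres of a locally free quasi-coherent sheaf $\mathcal G$ on $X$, whose pullbacks have the sections just defined. It is trivial on every good irreducible curve.*

*Proof.* Let $f:\mathbb P^1\to X$ be good. Let $z,w$ be finite points whose images lie in a chart, and let $s=f(z)+g$ be a good pointed curve. Consider the family of curves pointed at $f(w)$, with coordinate $\tau$, given by
$$s_Q=f\big(w+(z-w)\tau\big)+g\big(Q/(\tau-1)\big)-g(-Q).$$
This makes sense for $z=w$, when $f$ becomes a tail at $\tau=\infty$. It also makes sense for reducible $s$. Put $P(z,w)s=-\partial_Qs_Q$. This operation preserves velocities in the chart and takes chains to chains, regularly in $f,z,w$.

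Up to negligible terms,
$$B(P(z,w)s,s')=-\partial_Q\partial_{Q'}\,u\Big(f\big(w+(z-w)\tau\big)+g\big(\tfrac{Q}{\tau-1}\big)+g'\big(\tfrac{Q'}{\tau}\big)\Big).\tag{2.4}$$
To see this, note that the omitted constant $-g(-Q)$ contributes a mixed derivative, at $Q=0$, in $Q'$ and along the translation by $v(s)$. At $Q=0$ the function $u$ splits in two. The term of the tail $s$ sees $s'$ only through the translation $g'(Q')$, so its contribution is linear in $v(s')$. The other term does not involve $g$, so its contribution is linear in $v(s)$.

For $z\ne w$, the right side of (2.4) equals
$$-(z-w)^2\,\partial_q\partial_{q'}\,u\Big(f+g\big(\tfrac q{t-z}\big)+g'\big(\tfrac{q'}{t-w}\big)\Big).$$
Hence $(P(z,w)a,b)=(a,P(w,z)b)$, and $P(z,w)$ descends to a map $\mathfrak g_{f(z)}\to\mathfrak g_{f(w)}$.

For $z=w$, Lemma 2.1(ii) shows that the class of $s_Q$ is $-Q$ times that of $f(z)+g(t-Q)-g(-Q)$. So $P(z,z)$ is the identity.

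Next we show that $P$ is independent of the chart and of the coordinate $t$. Take $z\neq w$ and closed combinations $a=\sum\alpha_is_i$ and $b$. On the locus in $G$ of maps sending $w$ to $f(w)$, pairing with $b$ defines a function $\Phi$. Along the boundary, $\Phi$ is independent of the tail, by Lemma 2.1(ii). We have
$$(P(z,w)a,b)=-(z-w)^2\sum\alpha_i\,d\Phi(\xi_i),$$
where $\xi_i$ smooths the node of $f\cup s_i$ with parameter $\partial_t\otimes\partial_{t_i}$, and $\sum\alpha_i\rho(\xi_i)=0$. Any other vectors with these two properties differ from the $\xi_i$ by vectors tangent to the boundary, and so give the same sum. A change of chart alters $\Phi$ by a linear function of the velocity at $w$, whose differential factors through $\rho$. Finally, $dz\,dw/(z-w)^2$ is Möbius invariant. This proves the independence.

Thus $w\mapsto P(z,w)a$ is a section over all of $\mathbb P^1$, with value $a$ at $z$. So global sections generate every fibre. The pairing of two global sections is constant. A global section vanishing at one point is therefore orthogonal to all the others, and hence is zero. It follows that evaluation at each point is bijective, and that $P$ is the resulting parallel transport.

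Given $x_1\in X$, choose a good $f$ with $f(1)=x_1$ and $f(0)=y\ne x_1$. Moving $f$ by projective transformations fixing $y$, we get a family of good curves
$$F:\mathbb P^1\times U\to X,\qquad F(0,x)=y,\quad F(1,x)=x,\tag{2.5}$$
over an affine neighbourhood $U$ of $x_1$. By Lemma 2.1(iii), $P(0,1)$ identifies the sections over any $T\to U$ with $\mathfrak g_y\otimes\mathcal O_T$. ∎

Local families $e_1,\dots,e_n$ with independent velocities split (2.3). So we also have an exact sequence of locally free sheaves
$$0\to\mathcal G\to\mathcal A\to T_X\to0 .$$
By Lemma 2.1(ii), every good $f:\mathbb P^1\to X$ defines a lifting $s_f:T_{\mathbb P^1}\to f^*\mathcal A$ of $df$.

For a good irreducible pointed curve $s=(\mathbb P^1,f,t)$ and a local section $Y$ of $\mathcal G$, set
$$\nabla_sY=\frac{d}{d\epsilon}\,P(\epsilon,0)\,Y(f(\epsilon))\Big|_{\epsilon=0}.$$
This is a covariant derivative in the direction $v(s)$.

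**Proposition 2.3.** *The operation $\nabla$ extends linearly to $\mathfrak a_x$. The formula $[a,b]=\nabla_ab$ makes $\mathcal G$ a locally trivial bundle of Lie algebras, and $P$ preserves the bracket.*

*Proof.* Let $(\ell_1,\ell_2,\ell_3)=(\tau,\frac1{\tau-1},\frac1\tau)$ and
$$K(s_1,s_2,s_3)=\partial_{Q_1}\partial_{Q_2}\partial_{Q_3}\,u\Big(x+\sum g_i(Q_i\ell_i)\Big).$$
Let $a,b$ be closed combinations at $x$, and extend $a$ to a local section by translation. Differentiating (2.4) gives
$$(\nabla_{s}a,b)=-K(s,a,b).\tag{2.6}$$

Replacing $\ell_i$ by $\ell_i+k$ changes $K$ by a negligible term. Indeed, it reparametrizes the $i$-th tail and translates the rest of the curve by $g_i(kQ_i)$, and by additivity the effect is linear in $v(s_i)$. The substitution $\tau\mapsto\tau/(\tau-1)$ takes $(\ell_1,\ell_2,\ell_3)$ to $(\ell_2+1,\ell_1-1,1-\ell_3)$. So on closed chains $K$ is skew in its first two arguments.

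If $a'$ is closed then $\nabla_{a'}$ is $\mathcal O$-linear, so by (2.6) the number $K(a',a,b)$ depends only on the classes of $a$ and $b$. By skewness it also depends only on the class of $a'$. Thus $\nabla$ descends to $\mathfrak a_x$, and the bracket is well defined and skew.

Applied to three global sections along a good curve, $K$ gives a regular function on $\mathbb P^1$, which is constant. Hence $P$ preserves the bracket. The bracket is therefore constant in the trivializations given by (2.5), and every $\nabla_s$ is a derivation. In particular $\nabla_a=\mathrm{ad}\,a$ is a derivation, which is the Jacobi identity. ∎

## 3. THE LIE ALGEBRA OF A PRIME DIVISOR

Now let $D$ be prime, and choose $d_0$ so that $D_d$ is reduced and irreducible for $d\ge d_0$.

Let $f_\eta$ be a one-parameter family of irreducible curves of degree $d\geq d_0$, good for $\eta\neq0$ and transverse to $D_d$ at a smooth point $f_0$. Suppose $f_0(z)\in X$. Glue a good tail $s$ at $z$, translating it as $\eta$ varies. By (1.1), $D$ has a local equation
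$$\eta+qR(s)+O(q^2)=0.\tag{3.1}$$
So the pairing of $s_{f_\eta}(z)$ with $s$ has at most a simple pole, with residue $R(s)$.

For $\eta\neq0$, the section $s_{f_\eta}(z)$ lies in a fixed finite dimensional subspace in a local trivialization of $\mathcal A$. It follows that $\eta\,s_{f_\eta}(z)$ extends regularly across $\eta=0$, jointly in $(\eta,z)$. Its value there is an element $\sigma\in\mathfrak g_{f_0(z)}$, which we call a *residue*. It satisfies $(\sigma,a)=R(a)$ for closed $a$.

**Lemma 3.1.** *Every residue satisfies $[\sigma,[\sigma,a]]=2(\sigma,a)\,\sigma$.*

*Proof.* Take $z=0$. Extend closed combinations $a,b$ to local sections by translation, and put
$$y(\eta,\epsilon)=\big(P_{f_\eta}(\epsilon,0)\,a,\ b\big).$$
In a local trivialization, the connection along $f_\eta$ is $d/d\epsilon+\mathrm{ad}\,\sigma(\epsilon)/\eta$ plus a regular term. Therefore
$$\lim_{\eta\to0}\ \eta^2\,\partial_\epsilon^2y(\eta,0)=([\sigma,[\sigma,a]],b).$$

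We now compute the same limit from (2.4), for tails $s,s'$. On the family occurring there, $D$ restricts to $\{\eta=0\}$ both when $\epsilon=0$ and when $Q=Q'=0$. So it has an equation
$$\eta+\epsilon\,k(\epsilon,Q,Q')=0,\qquad k(\epsilon,0,0)=0 .$$
The right side of (2.4) is then $\epsilon^2k_Qk_{Q'}/\eta^2$ plus a function with at most a simple pole in $\eta$. Setting $Q'=0$ gives the family (3.1) at the point $\epsilon$, with $q=\epsilon Q$. Hence $k_Q(0)=R(s)$, and likewise $k_{Q'}(0)=R(s')$. The limit is thus $2(\sigma,a)(\sigma,b)$. ∎

**Lemma 3.2.** *Let $\lambda$ be a function on good pointed curves at $x$ which is regular in families and has the invariance of Lemma 2.1(ii). If $\lambda$ is a polynomial on $V_d$ for all large $d$, then it vanishes on closed combinations.*

*Proof.* On $V_d$ it has weight one, so it is linear in $v$ and $r_1$. The substitution $t\mapsto t/(1+kt)$ preserves $\lambda$ and $v$, and replaces $r_1$ by $r_1+dk$. So $\lambda$ is a linear function of $v$ on $V_d$. By continuity the same formula holds on reducible curves of degree $d$. Finitely many given curves can be brought to a common large degree by attaching copies of themselves, and this changes neither $\lambda$ nor $v$. ∎

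**Corollary 3.3.** *For very general $x$, the space $\mathfrak g_x$ is spanned by the residues at general points of the components of the divisors $D_d\cap V_d$, $d\ge d_0$.*

*Proof.* By generic smoothness all these divisors are reduced. A linear form on $\mathfrak a_x$ which kills the residues therefore gives a function without poles on each $V_d$, $d\geq d_0$. By Lemma 3.2 it kills $\mathfrak g_x$. ∎

An element $\sigma$ of a Lie algebra $L$ is *extremal* if $[\sigma,[\sigma,L]]\subset\mathbb C\sigma$. Such an element is ad-nilpotent. We use the following result.

**Theorem** ([CSUW], Theorem 4.1). *Over a field of characteristic not 2, a Lie algebra generated by finitely many extremal elements has finite dimension.*

All fibres of $\mathcal G$ are isomorphic. So every finite subset of a fibre lies in a finite dimensional subalgebra generated by extremal elements.

**Proposition 3.4.** *The bundle $\mathcal G$ has finite rank. It is a direct sum of bundles of simple Lie algebras, and their reflexive extensions to $\mathbb P^n$ are slope stable.*

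*Proof.* We first show that the flat connection of the trivialization (2.5) has the form $\nabla_{\theta(\cdot)}$ for a splitting $\theta:T_U\to\mathcal A$.

We have $F^*\mathcal G=\mathfrak g_y\otimes\mathcal O$, so $H^1(\mathbb P^1\times U,F^*\mathcal G)=0$. For a vector field $\xi$ on $U$, we can thus lift $dF(\xi)$ to a section $\hat\xi$ of $F^*\mathcal A$. Since $dF(\xi)$ vanishes at $t=0$, we can arrange that $\hat\xi$ does too. The pair $(\xi,\hat\xi)$ acts on $F^*\mathcal G$ by covariant differentiation. The derivative of a constant section is a global section vanishing at $t=0$, so it is zero. Define $\theta(\xi)=\hat\xi|_{t=1}$ on a basis of vector fields. This is the required splitting.

Cover $X$ by finitely many such $U_i$, with splittings $\theta_i$. Identify all the model fibres with $\mathfrak g_{x_0}$, for some $x_0\in\bigcap U_i$. In the $i$-th trivialization, the $\mathcal G$-valued 1-form $\theta_i-\theta_j$ takes values in a finite dimensional subspace. Choose a finite dimensional subalgebra $\mathfrak h\subset\mathfrak g_{x_0}$, generated by extremal elements, which contains all these subspaces.

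The subbundle $\mathfrak h\otimes\mathcal O_{U_i}$ is preserved by the $i$-th flat connection and by $\mathrm{ad}(\theta_i-\theta_j)$. Hence it is preserved by the $j$-th flat connection. It agrees with $\mathfrak h\otimes\mathcal O_{U_j}$ at $x_0$, and so on the whole overlap. We obtain a subbundle $\mathcal H\subset\mathcal G$ of finite rank.

Since $\mathfrak h$ is generated by ad-nilpotent elements, $\mathrm{tr}\,\mathrm{ad}$ vanishes on it. The flat connections therefore agree on $\det\mathcal H$, and $\mathcal H$ has degree 0. On a good curve, $\mathcal H$ is a subbundle of degree 0 of a trivial bundle, so it is constant. Thus $f^*(\mathcal G/\mathcal H)$ is trivial.

The sheaves $\mathcal H\oplus\theta_i(T_{U_i})$ glue to a subsheaf $\mathcal A'\subset\mathcal A$ with quotient $\mathcal G/\mathcal H$. The map $T_{\mathbb P^1}\to f^*(\mathcal G/\mathcal H)$ induced by $s_f$ is zero, because $T_{\mathbb P^1}$ is positive. The $s_f$ span $\mathcal A$, so $\mathcal G=\mathcal H$.

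Let $I$ be an abelian ideal of a fibre, let $a\in I$, and let $\sigma$ be a residue. If $(\sigma,a)\ne0$, then Lemma 3.1 gives $\sigma\in I$. But then $[\sigma,a]=0$, which contradicts the same lemma. So $I$ is orthogonal to all residues, and $I=0$. The fibres are thus semisimple. Since $X$ is simply connected, $\mathcal G$ splits into bundles of simple ideals.

Each factor is trivial on a general curve, so it is semistable of degree 0. A saturated subsheaf of degree 0 is constant along the general good curve of every degree. At a very general point it is then preserved by all $\nabla_s$, so its fibre is an ideal. This proves stability. ∎

**Proposition 3.5.** *Either $D=\mathrm{Ch}(Y)$ for some $Y$, or $D\le J(\mathcal K)$ for a simple factor $\mathcal K$ of $\mathcal G$.*

*Proof.* Let $f$ be a general member of $D_d$, $d\ge d_0$, and let $\eta$ be a local equation of $D_d$. We claim that if $f$ lies in $X$, then $f^*\mathcal G$ is not trivial.

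Suppose it is trivial. The residues at the points $z\in\mathbb P^1$ form a section of $f^*\mathcal G\otimes\Omega_{\mathbb P^1}$, so they vanish. Hence, for each $z$, the coefficient $R(s)$ of (3.1) is a linear function of $v(s)$. Extend $d\eta$ from $H^0(f^*T_{\mathbb P^n})$ to a linear form $\eta_z$ on $H^0(f^*T_{\mathbb P^n}(z))$ by setting
$$\eta_z\big(v(s)/(t-z)\big)=R(s).$$

Let $\tilde\eta$ be an equation of $D$ on $G$ at $f\cup s$ which restricts to $\eta$ on the boundary. By (2.2), $d\tilde\eta=\eta_z\circ\rho$. This relation, for all $s$, determines $\eta_z$. So $\eta_z$ is independent of the chart and the coordinate, and it is regular in $z\in\mathbb P^1$.

The spaces $H^0(f^*T_{\mathbb P^n}(z))$ form a direct sum of copies of $\mathcal O(1)$ over the $z$-line, because the diagonal of $\mathbb P^1\times\mathbb P^1$ has bidegree $(1,1)$. The dual bundle has no sections. Thus $\eta_z=0$ and $d\eta=0$, which is impossible at a smooth point of $D_d$. This proves the claim.

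Consequently $D_d$ is a component of $J(\mathcal K)_d$ for a simple factor $\mathcal K$, or it equals $\mathrm{Ch}(Y)_d$ for a component $Y$ of $\mathbb P^n-X$. One of these finitely many possibilities occurs for infinitely many $d$. Now apply Proposition 1.4. ∎

## 4. RECOGNIZING JUMPING DIVISORS

A *simple Lie sheaf* is a reflexive sheaf $\mathcal K$ on $\mathbb P^n$ with a Lie bracket, whose fibres are simple Lie algebras outside codimension 2. Its Killing form is then nondegenerate wherever $\mathcal K$ is locally free, so all the fibres there are simple and isomorphic. Let $h^\vee$ be their dual Coxeter number.

**Theorem 4.1.** *Factorizable divisors form the free commutative monoid on the prime ones. The primes are the following, and they are pairwise distinct:*

*(i) $\mathrm{Ch}(Y)$, for each irreducible subvariety $Y\subset\mathbb P^n$ of codimension 2;*

*(ii) $\frac1{2h^\vee}J(\mathcal K)$, for each isomorphism class of slope stable simple Lie sheaves $\mathcal K$ that are trivial on a general rational curve of degree $m$.*

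*In case (ii), $\mathcal K$ is the reflexive extension of the bundle $\mathcal G$ of Sect. 2.*

*Proof.* By Propositions 1.4, 3.4 and 3.5, it suffices to prove the following for each $\mathcal K$ as in (ii). The divisor $J=J(\mathcal K)$ is $2h^\vee$ times a prime $D$, this prime is not of type (i), and its bundle $\mathcal G(D)$ is isomorphic to $\mathcal K$.

In this proof, good curves are those outside $J\cup H$ which avoid the singularities of $\mathcal K$. They cover an open set $X'$ whose complement has codimension at least 2.

Choose an analytic frame of $\mathcal K$ near $x\in X'$ in which the bracket is constant. A good pointed curve $s$ at $x$ trivializes $\mathcal K$ along itself, and so has a connection matrix $A_s$. For closed $a$, the element $A_a\in\mathrm{Der}\,\mathcal K_x=\mathcal K_x$ is independent of the frame. Let $\mathcal L_x\subset\mathcal K_x$ be the space of all $A_a$.

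*Step 1: the deformation produced by a tail.* Let $f:\mathbb P^1\to\mathbb P^n$ be any curve avoiding the singularities of $\mathcal K$, and glue a good tail $s$ at $z$. As $\mathcal K$ is trivial on the tail, its pullback descends along the contraction of the tail. We get a deformation of $f^*\mathcal K$ with the same cohomology as the glued family. Its Kodaira–Spencer class is, up to a universal sign,
$$\frac{A_s}{t-z}+(\text{a term linear in }v(s)).\tag{4.1}$$

To see this, take a frame near the tail. Near the node it is a holomorphic matrix $\psi(t-z,t')$ with $\psi(0,t')=1-A_st'+\cdots$. Putting $t'=q/(t-z)$, we find that $\partial_q\psi\cdot\psi^{-1}$ has polar part $-A_s/(t-z)$. Away from $z$, the deformed map is $f+qv(s)/(t-z)$ modulo $q^2$, which accounts for the second term. The computation is unchanged in the presence of parameters, of a framing at a point other than $z$, or of an additional translation linear in $v(s)$.

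*Step 2: $\mathcal L=\mathcal K$ on $X'$, and $J\neq0$.* Let $f$ be good and $z\ne w$. Apply (4.1) to the families defining $P(z,w)a$, with a framing to first order at $w$. The variation of the connection matrix at $w$ is, up to a nonzero factor, the class of $A_a/(t-z)$ in
$$H^1(f^*\mathcal K(-2w))\simeq\mathcal K_{f(w)}.$$
This is a nonzero multiple of the parallel transport of $A_a$. It lies in $\mathcal L_{f(w)}$, being the value of $A$ on a closed chain. So $\mathcal L$ is constant along good curves.

Every point of $X'$ is joined to a general point by a good curve. Hence $\mathcal L$ has constant rank and is a subbundle of degree 0. By stability it is $0$ or $\mathcal K$.

If $\mathcal L=0$, the $A_s$ define a connection on $\mathcal K|_{X'}$. Its curvature vanishes along every good curve, where $\Omega^2\otimes\mathcal End\,\mathcal K$ is negative. So the connection is flat. Since $X'$ is simply connected, there are horizontal sections, and they extend to $\mathbb P^n$ by reflexivity. This contradicts stability. Hence $\mathcal L=\mathcal K$.

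If $J=0$, then $A_s$ is regular in codimension 1 on each $V_d$. The argument of Lemma 3.2 then gives $\mathcal L=0$. So $J\neq0$.

*Step 3: $J$ contains no prime of type (i).* Let $f$ be any curve as in Step 1 which meets $X'$. By Step 2 and Serre duality, the classes (4.1) span $H^1(f^*\mathcal K)$, even if finitely many $z$ are excluded. So by gluing finitely many good tails at distinct points, we obtain a versal deformation of the bundle of Lie algebras $f^*\mathcal K$. After a translation, this family keeps any prescribed point $f(w)\notin\Lambda$ fixed.

The stack of such bundles on $\mathbb P^1$ is smooth. Moreover $f^*\mathcal K$ lies in the connected component of the trivial bundle, since $f$ deforms to a good curve. The general member of the versal family is therefore trivial.

Given $Y$ of codimension 2, apply this to a general curve through a general point of $Y$, choosing $\Lambda\ne Y$. We get a curve which meets $Y$ and does not lie on $J$. So $\mathrm{Ch}(Y)\not\le J$.

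*Step 4: if $D\le J$ is prime, then $\mathcal G(D)\simeq\mathcal K$.* Let $k$ be the multiplicity of $D$ in $J$. Increase $d_0$ so that the primes of $J$ are distinct in all degrees $d\ge d_0$. Let $x$ be very general, and let $a=\sum\alpha_is_i$ be a closed combination with $A_a=0$. We claim that $a=0$ in $\mathfrak g_x$.

Take a family $f_\eta$ defining a residue $\sigma$ as in Corollary 3.3. Locally $R\Gamma(f_\eta^*\mathcal K(-1))$ is represented by a square matrix $\Psi$, whose determinant $\vartheta$ is $\eta^k$ times a unit. Gluing $s_i$ deforms it to $\Psi+q\Psi_i$. Modulo matrices of the form $M\Psi+\Psi N$, the matrix $\Psi_i$ depends linearly on the Kodaira–Spencer class. Hence so does
$$\vartheta_i=\mathrm{tr}(\mathrm{adj}\,\Psi\cdot\Psi_i)\pmod\vartheta .$$
By (4.1), $\sum\alpha_i\vartheta_i$ is divisible by $\vartheta$. By (3.1), $\vartheta_i/\vartheta$ has residue $kR(s_i)$. Thus $(\sigma,a)=0$. These residues span $\mathfrak g_x$, so the claim follows.

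We get a surjection $\mathcal K_x\to\mathfrak g_x$ sending $A_a$ to $a$. Near any point of $X'$, Step 2 provides closed chains $a_i$ for which the $A_{a_i}$ form a frame of $\mathcal K$. The regular maps $A_{a_i}\mapsto a_i$ agree at very general points. They therefore glue to a generically surjective map $\mathcal K\to\mathcal G(D)$ on $X'$.

The target is nonzero by Step 3 and Proposition 3.5. Both sheaves have degree 0 and $\mathcal K$ is stable, so the map is an isomorphism. It is constant along good curves, so it intertwines the operators $\nabla_s$, and hence $\mathrm{ad}\,A_a$ with $\mathrm{ad}\,a$. It is thus an isomorphism of Lie sheaves.

*Step 5: $J=2h^\vee D$.* By Proposition 2.2 and Step 4, $J$ is supported on $D\cup H$. By Step 3, $J=kD$.

On the component of the trivial bundle in the stack of principal bundles on $\mathbb P^1$ with simple group, the nontrivial bundles form a reduced irreducible divisor $\Theta$. The determinant divisor of the adjoint bundle is $2h^\vee\Theta$ ([KNR]; see also [Z], Sect. 2.4). Apply the construction of Step 3 to a general $f\in D_d$, $d\geq d_0$. It gives a point of $J$ near which $G$ maps smoothly to this stack. There $J$ is $2h^\vee$ times a reduced divisor, so $k=2h^\vee$. ∎

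For a generically balanced sheaf $E$ of rank $r$, the jumping divisor with the Fitting structure of [R] is the pullback of $\Theta$. It therefore equals $\frac1{2r}J(\mathcal End_0E)$.

**Corollary 4.2.** *Let $E$ be a reflexive sheaf which is balanced on a general rational curve of degree $m$, and suppose $\mathcal End_0E$ is stable. For all large $d$ divisible by $m$, its divisor of jumping curves of degree $d$ is reduced and irreducible.* ∎

Thus, for such $E$ and $d$, Ran's weighted count of jumping curves counts each curve once.

Call $\dim\mathfrak g_x$ the *rank* of a prime $D$. It is the rank of the pairing (2.1) on closed combinations, so it is computed from the equations of $D$ alone. By the theorem, a prime not of type (i) has as its rank the dimension of a simple Lie algebra.

**Corollary 4.3.** *An effective divisor on the Grassmannian of lines is the jumping divisor of a stable reflexive sheaf of rank 2 with even $c_1$ if and only if it is the first term of a prime factorizable divisor, with $m=1$, which has rank 3 and is not of type (i).*

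*Proof.* A simple Lie sheaf of rank 3 has the form $\mathcal End_0E$, because the complement of a subset of codimension at least 2 in $\mathbb P^n$ has trivial Brauer group. If $\mathcal End_0E$ is stable, so is $E$.

Conversely, a stable $E$ with even $c_1$ is balanced on the general line, by the Grauert–Mülich theorem [OSS]. If $\mathcal End_0E$ had a proper saturated subsheaf of degree 0, then that subsheaf or its orthogonal complement would be $\mathcal O$. This is impossible because $E$ is simple. Now apply Theorem 4.1. ∎

Only finitely many degrees are needed to test a given hypersurface.

**Corollary 4.4.** *Let $m=1$. For each $n,c$ there is an $N$ with the following property. A divisor $D_1$ of degree $c$ on the Grassmannian is the first term of a sum of divisors (i) and (ii) if and only if it extends to $D_1,\dots,D_N$, without boundary components, satisfying (1.1) for $d+e\le N$.*

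*Proof.* By Lemma 1.3 the equations of the $D_d$ have degree $2cd$. So the $D_1$ which extend up to degree $N$ form a decreasing sequence of constructible sets $I_N$. Since $\mathbb C$ is uncountable, $I=\bigcap I_N$ is the set of those which extend to all degrees.

Each point of $I$ comes from finitely many subvarieties and Lie sheaves. Spreading these out over a finitely generated $\mathbb Q$-algebra shows that the point lies in a constructible subset of $I$ defined over $\mathbb Q$. Hence $I$ is an increasing countable union of constructible sets $I'_N$. The decreasing constructible sets $I_N-I_N'$ have empty intersection, so one of them is empty. For that $N$ we have $I_N=I$. ∎

The bound $N$ obtained here is not effective, and we do not obtain explicit equations for Barth's curves.

**Example 4.5.** Take $m=n$ and $E=T_{\mathbb P^n}$. The jumping curves of degree $d$ are those whose coordinates have a syzygy of degree $\frac dn-1$ ([R], Example 2.3). The bundle $\mathcal End_0T_{\mathbb P^n}$ is irreducible and homogeneous, hence stable. So these curves form a prime factorizable divisor of rank $n^2-1$.

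**Example 4.6.** Every simple Lie algebra occurs for $n=3$, $m=1$. Irreducible instantons on $S^4$ exist for every compact simple group [AHS]. The twistor transform of the adjoint bundle is trivial on real lines. It is stable, because a subsheaf of degree 0 would be parallel, hence an ideal.
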